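# Complete asymptotic expansions at quenching points

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $h_t=\Delta h-F(h)$ with $F(h)\sim h^{-\beta}$, Huang and Zaag constructed a quenching solution and found the leading term of its final gradient profile. We prove an expansion to all logarithmic orders, in a full space-time neighbourhood of the singularity, at every quenching point of ODE type of every solution. The expansion is determined by a projection and a symmetric matrix. At nondegenerate points it can be differentiated any number of times, up to and including the quenching time. The hypothesis holds for all time-monotone solutions in every dimension, and for the one-dimensional vortex model with arbitrary initial data.

## 1. Introduction

Let $N\ge1$ and $\beta>0$. We study
$$h_t=\Delta h-F(h),\qquad F(h)=h^{-\beta}+\tilde F(h),\tag{1}$$
where $F\in C^\infty(0,\infty)$ and, for some $\delta\in(0,\beta)$,
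$$\tilde F^{(j)}(h)=O(h^{\delta-\beta-j})\quad\text{as }h\to0,\quad\text{for every }j\ge0.\tag{2}$$
This includes all the examples listed in [HZ]: $\tilde F=0$, $\tilde F=\pm e^{-h}$, and $\tilde F=h^{-\beta'}$ with $\beta'<\beta$. The case $N=\beta=1$ models vortex reconnection, and $\beta=2$ models MEMS touchdown.

We work locally. Throughout, $h$ is a bounded positive classical solution in $Q_R=\{|x|<R\}\times[T-R^2,T)$. We call $(0,T)$ a *quenching point* if $\liminf h=0$ there. Set
$$a=\frac1{\beta+1},\qquad \gamma=1-a,\qquad \kappa=(\beta+1)^a,\qquad v=\frac{h^{\beta+1}}{\beta+1},$$
so that $h=\kappa v^a$. We use the variables
$$\tau=T-t,\quad s=-\log\tau,\quad y=\frac x{\sqrt\tau},\quad z=\frac y{\sqrt s},\quad d^2=|x|^2+\tau,\quad L=-\log d^2 .$$
The classical intermediate and final profiles are
$$\hat\Phi(z)=\kappa\Big(1+\frac{|z|^2}{4\gamma}\Big)^a,\qquad H^*(x)=\kappa\Big(\frac{|x|^2}{8\gamma|\log|x||}\Big)^a .$$

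### Previous results

Filippas and Guo [FG] proved $h(x,T)\sim H^*(x)$ for a class of one-dimensional solutions. Merle and Zaag [MZ] constructed, in every dimension, an open set of initial data for which
$$\big\|\tau^a/h-1/\hat\Phi(z)\big\|_\infty\to0\tag{3}$$
and $h(x,T)\sim H^*(x)$. Following [DGZ], Huang and Zaag [HZ] constructed a solution with
$$\big\|\tau^a/h-1/\hat\Phi(z)\big\|_\infty\le C\,\frac{\log s}s,\tag{4}$$
$$\sup_{|z|\le K}\big|\tau^{1/2-a}\nabla h-s^{-1/2}\nabla\hat\Phi(z)\big|\le C_K\frac{\log s}s,\tag{5}$$
$$\nabla h(x,T)\sim\nabla H^*(x).\tag{6}$$
To my knowledge this remains the most precise description of this singularity. Guo and Souplet [GS] proved local type I bounds for the MEMS problem. Liao and Nguyen [LN] constructed a solution with a different, degenerate profile.

For blow-up in $u_t=\Delta u+f(u)$, Chabi and Souplet [CS] and Chabi [C] obtained the leading space-time profile of radially decreasing solutions. Fermanian Kammerer and Zaag [FZ] and Nguyen and Zaag [NZ] compared a solution, beyond all logarithmic orders, with a non-explicit exact solution from a finite-dimensional family. Higher-order corrections have been computed formally, for example in [D, FKW].

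### New results

**Definition.** $(0,T)$ is an *ODE point* if $v\ge c\tau$ near $(0,T)$ for some $c>0$, and $v/\tau\to1$ as $s\to\infty$, locally uniformly in $y$.

We expand the inverse function, that is, $\tau$ as a function of $x$ and $v$. A pair $(P,B)$ is *admissible* if $P$ is an orthogonal projection of $\mathbb R^N$ and $B=PBP$ is symmetric. Put
$$k=\operatorname{rank}P,\qquad \nu=\frac{k+4}{2\gamma},\qquad \ell=-\log v,\qquad \lambda=\log\ell,\qquad \zeta=\frac{Px}{\sqrt{v\ell}} .$$
Lemma 6 gives an explicit recursion for polynomials $\phi_j(\zeta,\lambda)$, depending only on $\beta,P,B$ and beginning with
$$\phi_0=1-\frac{|\zeta|^2}{4\gamma},\qquad \phi_1=\frac k{2\gamma}-\frac{\nu\lambda|\zeta|^2+\zeta\cdot B\zeta}{4\gamma}.\tag{7}$$
For small $d$, let $V_n(x,t)$ be the unique small solution $v$, with $|\zeta|^2\le8\gamma$, of
$$\tau=\Theta_n(x,v):=v\sum_{j=0}^n\ell^{-j}\phi_j(\zeta,\lambda).\tag{8}$$
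Set $V_n=0$ where $Px=0$ and $\tau=0$.

In all statements, constants and neighbourhoods may depend on the solution and on the indices.

**Theorem 1.** *Let $(0,T)$ be an ODE point. There is a unique admissible pair $(P,B)$ such that, for all $n,m\ge0$, for $\tau\geq 0$ and small $d>0$,*
$$|v-V_n|\le C\,V_n\Big(\frac{\log L}L\Big)^{n+1}+C\,d^2L^{-m}.\tag{9}$$
*If $P=I$, we call the point nondegenerate. In that case*
$$v=\Big(\tau+\frac{|x|^2}{4\gamma L}\Big)\Big(1+O\Big(\frac{\log L}L\Big)\Big),\tag{10}$$
*$h$ extends smoothly to $t=T$ for small $x\neq0$, and for all $i,j,n\ge0$,*
$$|\partial_t^i\nabla^j(v-V_n)|\le C\,v^{1-i}(vL)^{-j/2}\Big(\frac{\log L}L\Big)^{n+1}.\tag{11}$$

**Corollary 2.** *Let $(0,T)$ be a nondegenerate ODE point.*

*(a) Write $\omega=x/|x|$ and $L=2|\log|x||$. There are polynomials $c_j$, depending only on $N,\beta,B$, such that for all $n,m\ge0$,*
$$\Big|\nabla^m\Big[h(x,T)-H^*(x)\sum_{j=0}^n\frac{c_j(\omega,\log L)}{L^j}\Big]\Big|\le C\,\frac{H^*(x)}{|x|^m}\Big(\frac{\log L}L\Big)^{n+1}.$$
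*Here $c_0=1$ and*
$$c_1=\Big(\frac{N+4}{2\beta}-\frac1{\beta+1}\Big)\log L+\frac{\omega\cdot B\omega-\log(4\gamma)}{\beta+1}-\frac N{2\beta}.$$
*In particular,*
$$\nabla h(x,T)=\frac{2aH^*(x)}{|x|}\Big[\omega+\frac{(c_1+1)\omega+B\omega-(\omega\cdot B\omega)\omega}{L}+O\Big(\frac{\log^2L}{L^2}\Big)\Big].$$

*(b) In $C^m(|z|\le K)$, for all $m$ and $K$,*
$$\tau^{-a}h=\hat\Phi(z)+\frac{N+4}{4\gamma}\,\frac{\log s}s\;z\cdot\nabla\hat\Phi(z)+O(1/s).$$
*The left side of (4), taken over a small fixed ball, has exact order $s^{-1}\log s$. The left side of (5) has exact order $s^{-3/2}\log s$.*

For the vortex model $N=\beta=1$, part (a) gives, for some constant $b$,
$$h_x(x,T)=\frac{\operatorname{sgn}x}{\sqrt L}\Big(1+\frac{2\log L+b}{L}+O\Big(\frac{\log^2L}{L^2}\Big)\Big).$$

The next theorem verifies the hypotheses for large classes of solutions.

**Theorem 3.**

*(a) If $h_t\le0$ near a quenching point, then it is an ODE point.*

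*(b) Let $N=1$ and $\beta\ge1$. Let $h$ be any bounded positive solution on $[-1,1]\times[0,T)$ with $h(\pm1,t)=1$. Then every quenching point is interior and is an ODE point.*

*(c) If (3) holds on a ball about the origin, then $(0,T)$ is a nondegenerate ODE point.*

*(d) Let $(0,T)$ be an ODE point. If $h$ is even in $x_i$ and $\partial_ih>0$ in $Q_R\cap\{x_i>0\}$, then $Pe_i=e_i$.*

Boundedness in (b) is automatic if $F$ is bounded below, as it is for $F=h^{-\beta}-e^{-h}$.

**Corollary 4.** *Let $\Omega$ be a bounded domain. Let $h\in C(\overline\Omega\times[0,T))$ be a positive solution with $h=1$ on $\partial\Omega$ that quenches at time $T$. Assume that $h_0=h(\cdot,0)\in C^2(\Omega)$ and $\Delta h_0\le F(h_0)$. Then Theorem 1 applies at every interior quenching point.*

*Suppose also that $\Omega$ is symmetric and convex in each coordinate direction, and that $h_0$ is even in each $x_i$ and nondecreasing in $|x_i|$. Then the origin is the only quenching point, and it is nondegenerate.*

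This covers the standard MEMS problem, $h_0\equiv1$, on boxes and ellipsoids in any dimension.

**Comparison with [HZ].** The solutions of [MZ] and [HZ] are locally bounded by construction, so Theorem 3(c) applies to all of them. For these solutions, and for the symmetric ones in Corollary 4:

- (6) becomes a complete expansion of every derivative;
- the rate in (4) is optimal;
- the rate in (5) improves by a factor $s^{-1/2}$, and the new rate is optimal.

We claim nothing about quenching points that are not ODE points. When $P\neq I$, estimate (9) does not resolve the final profile along $\ker P$.

**A rate in (2) is needed.** The theorem in [HZ] is stated assuming only $\tilde F=o(h^{-\beta})$ and $\tilde F'=o(h^{-\beta-1})$. Estimate (4) cannot hold in that generality. Take $F=h^{-\beta}(1-|\log h|^{-1/2})$ near $0$, in a bounded domain. Near $T$, the minimum $m(t)$ of $h$ satisfies $m'\ge-F(m)$, so
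$$\tau\ge\int_0^m\frac{dh}{F(h)}=\frac{m^{\beta+1}}{\beta+1}\Big(1+\frac{1+o(1)}{|\log m|^{1/2}}\Big).$$
But (4) would give $m^{\beta+1}/(\beta+1)=\tau(1+O(s^{-1}\log s))$, a contradiction.

**Method.** The inverse function has polynomial coefficients at every order. This gives approximate solutions of arbitrary accuracy that remain valid at $t=T$. We compare them with $h$ in a Gaussian norm. Passing to a full neighbourhood costs a power of $L$ that does not depend on the order of approximation, so the loss can be absorbed.

The spectral analysis follows ideas of Filippas–Kohn [FK], Herrero–Velázquez [HV] and Velázquez [V]. The matrix $B$ is the analogue of the parameter in [FZ, NZ]. Expansions to arbitrary order in similarity variables appear for mean curvature flow in [BL].

We will use the following identity, valid for any positive function $h=\kappa v^a$:
$$h_t-\Delta h+h^{-\beta}=h^{-\beta}\Big(v_t-\Delta v+1+\gamma\frac{|\nabla v|^2}v\Big).\tag{12}$$

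## 2. Derivative bounds

**Lemma 5.** *If $v\ge c\tau$ in $Q_R$, then $|\partial_t^i\nabla^jv|\le C_{ij}v^{1-i-j/2}$ in $Q_{R/4}$. In particular, $v$ extends continuously to $t=T$, and $v\le Cd^2$ if $(0,T)$ is a quenching point.*

*Proof.* Let $f=-F(h)$ in $Q_R$ and $f=0$ elsewhere. Then $|f|\le C\tau^{a-1}$, so the heat potential $u$ of $f$ is bounded. The function $h-u$ is bounded and caloric in $Q_R$, so its derivatives are bounded in $Q_{R/2}$.

Fix $(x,t)\in Q_{R/4}$ and a small $\varrho>0$. Note that $|f(\cdot,t-\theta)|\le C\theta^{a-1}$. Split $u=u_1+u_2$, where $u_1$ is generated by the part of $f$ before time $t-2\varrho^2$. At times in $[t-\varrho^2,t]$,
$$|u_2|\le C\varrho^{2a},\qquad |\nabla^2u_1|+|\partial_tu_1|\le C\int_{2\varrho^2}^\infty\frac{\theta^{a-1}}{\theta-\varrho^2}\,d\theta\le C\varrho^{2a-2}.$$
Taylor's formula gives a vector $p$ such that
$$|h(x+\xi,t')-h(x,t)-p\cdot\xi|\le C_*\varrho^{2a}\qquad(|\xi|\le\varrho,\ t-\varrho^2\le t'\le t).$$
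Take $\varrho=\varepsilon\sqrt{v(x,t)}$, with $\varepsilon$ fixed so small that $C_*\varrho^{2a}\le h(x,t)/4$. Positivity of $h$ forces $|p|\varrho\le\frac54h(x,t)$. Therefore
$$|h(x+\xi,t')-h(x,t)|\le\tfrac9{16}h(x,t)\qquad\text{for }|\xi|\le\varrho/4 .$$

Rescale this cylinder to unit size and divide $h$ by $h(x,t)$. By (2), interior parabolic estimates bound all derivatives, which proves the first claim. Thus $\sqrt v$ is Lipschitz in $x$ and $v$ is Lipschitz in $t$, which gives the others. ∎

## 3. The approximate solutions

Let $\Theta=v\phi(\zeta,\ell,\lambda)$ and $\psi=\partial_v\Theta$. Write $E=\frac12\zeta\cdot\nabla_\zeta$. The operator $\mathcal D=v\partial_v$, at fixed $x$, acts by
$$\mathcal D\big(\ell^{-j}f(\zeta,\lambda)\big)=-\ell^{-j}Ef+\ell^{-j-1}(j+E-\partial_\lambda)f,$$
and $\psi=(1+\mathcal D)\phi$.

If $\Theta(x,V(x,t))=\tau$, then $V_t=-1/\psi$, $\nabla V=-\nabla_x\Theta/\psi$, and
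$$\psi\,\Delta V=-\Delta_x\Theta+\frac{2\nabla_x\psi\cdot\nabla_x\Theta}\psi-\frac{\psi_v|\nabla_x\Theta|^2}{\psi^2}.$$
Hence $\psi\,(V_t-\Delta V+1+\gamma|\nabla V|^2/V)=\mathcal E[\phi]$, where
$$\mathcal E[\phi]=\psi-1+\frac1\ell\Big(\Delta\phi+\frac{\gamma|\nabla\phi|^2}\psi-\frac{2\nabla\psi\cdot\nabla\phi}\psi+\frac{|\nabla\phi|^2\,\mathcal D\psi}{\psi^2}\Big).\tag{13}$$
In (13), $\nabla$ and $\Delta$ act on $\zeta\in\operatorname{ran}P$.

**Lemma 6.** *There is a unique formal solution $\phi=\sum_j\ell^{-j}\phi_j(\zeta,\lambda)$ of $\mathcal E[\phi]=0$ that begins with (7) and whose coefficients are polynomials, even in $\zeta$. Moreover $\deg_\lambda\phi_j\le j$, and*
$$\phi_2(0,\lambda)=\frac{k\nu\lambda+\operatorname{tr}B-k}{2\gamma}.\tag{14}$$

*Proof.* Let $\psi_j$ and $\mathcal E_j$ denote the coefficients of $\ell^{-j}$. Put $\xi=|\zeta|^2/(4\gamma)$. Write $\phi_j=p_j+q_j$, where $q_j$ is the part homogeneous of degree two in $\zeta$. The operator $1-E$ kills $q_j$ and is invertible on polynomials with no quadratic part.

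From (7) we get
$$\psi_0=1,\qquad \psi_1=\frac k{2\gamma}-\xi,\qquad \Delta\phi_0=-\frac k{2\gamma},\qquad\gamma|\nabla\phi_0|^2=\xi .$$
Thus $\mathcal E_0=\mathcal E_1=0$.

Let $j\ge1$. The coefficients $\psi_0,\dots,\psi_j$ do not involve $q_j$, and $\nabla\psi$ and $\mathcal D\psi$ have no term of order zero. So $q_j$ enters $\mathcal E_{j+1}$ in only three places:

- through the term $(j+1-\partial_\lambda)q_j$ of $\psi_{j+1}$;
- through $\Delta q_j$;
- through $2\gamma\nabla\phi_0\cdot\nabla q_j=-2q_j$.

Therefore
$$\mathcal E_{j+1}=(1-E)p_{j+1}+(j-1-\partial_\lambda)q_j+\Delta q_j+R_j,\tag{15}$$
where $R_j$ is an even polynomial determined by $\phi_0,\dots,\phi_{j-1}$ and $p_j$. For $j=1$,
$$R_1=\frac k{2\gamma}-\xi\psi_1-\frac{2\xi}\gamma+\frac{\xi^2}\gamma=\frac k{2\gamma}-\nu\xi+\Big(1+\frac1\gamma\Big)\xi^2 .$$
Since $\partial_\lambda q_1=-\nu\xi$, the quadratic part of $\mathcal E_2$ vanishes. The remaining part determines $p_2$ and gives (14).

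For $j\ge2$, the operator $j-1-\partial_\lambda$ is invertible on polynomials in $\lambda$ and preserves degree. The quadratic part of (15) determines $q_j$, and the remaining part then determines $p_{j+1}$. By induction, $R_j$, $q_j$ and $p_{j+1}$ have degree at most $j$ in $\lambda$. ∎

For $P=0$ we have $\phi=1$ and $V_n=\tau$. For a symmetric matrix $A$, put
$$H_A(y)=\frac{y\cdot Ay-2\operatorname{tr}A}{4\beta}.$$

**Lemma 7.** *For small $d$, the function $V_n$ is well defined. With $\ell=-\log V_n$ and $\lambda=\log\ell$, the following hold where $V_n>0$.*

*(a) We have $\tau/2\le V_n\le\tau+Cd^2/L$, $\ \ell\ge L-1$, and*
$$V_n=\Big(\tau+\frac{|Px|^2}{4\gamma\ell}\Big)\big(1+O(\lambda/\ell)\big).$$
*If $P=I$, then $\ell=L+O(\log L)$.*

*(b) We have $|\partial_t^i\nabla^jV_n|\le CV_n^{1-i}(V_n\ell)^{-j/2}$. For $n'>n$, the same bound holds for $V_{n'}-V_n$ with an additional factor $(\lambda/\ell)^{n+1}$.*

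*(c) The function $\hat h=\kappa V_n^a$ satisfies $|\hat h_t-\Delta\hat h+\hat h^{-\beta}|\le C\tau^{-\gamma}L^{-n}$.*

*(d) There is a polynomial $S_P$, independent of $B$ and $n$, such that for $n\ge2$ and $|y|\le\log s$,*
$$(V_n/\tau)^a=1+\frac{H_P}s+\frac{H_B+S_P(y,\log s)}{s^2}+O(s^{-5/2}).$$

*Proof.* (a) On $\{0<v\le v_0,\ |\zeta|^2\le8\gamma\}$, with $v_0$ small, we have $\frac12\le\partial_v\Theta_n\le2$ and
$$\Theta_n=v\big(1+O(1/\ell)\big)-\frac{|Px|^2}{4\gamma\ell}\big(1+O(\lambda/\ell)\big).\tag{16}$$
For fixed small $x$, the allowed values of $v$ form an interval. At its upper end, $\Theta_n\ge v_0/2$. At its lower end, $\Theta_n$ is negative, or tends to $0$ if $Px=0$. So $V_n$ exists and is unique.

Formula (16) gives first $\tau/2\le V_n\le2d^2$, and then the stated estimates. If $P=I$, it also gives $V_n\ell\ge cd^2$, so $\ell-\log\ell\le L+C$.

(b) Let $v_*,\ell_*,\lambda_*$ be the values at a given point. Put $Px=\sqrt{v_*\ell_*}\,X$ and $v=v_*Y$. The given point has $|X|^2\le5\gamma$ and $Y=1$. On $\{|X|^2\le6\gamma,\ |Y-1|\le\frac15\}$ we have, in every $C^m$ norm,
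$$\frac{\Theta_n}{v_*}=Y-\frac{|X|^2}{4\gamma}+o(1),\qquad \frac{\Theta_{n'}-\Theta_n}{v_*}=O\big((\lambda_*/\ell_*)^{n+1}\big).$$
Apply the implicit function theorem to $\Theta_n+\theta(\Theta_{n'}-\Theta_n)=\tau$, for $0\le\theta\le1$. The solution $Y$ has bounded derivatives in $(X,\tau/v_*)$. Also $\partial_\theta Y$ and its derivatives are $O((\lambda_*/\ell_*)^{n+1})$. Scaling back gives (b).

(c) For the truncated series, $\psi^2\mathcal E$ is a polynomial in $\zeta,\lambda,\ell^{-1}$. It is divisible by $\ell^{-n-1}$, because $\mathcal E_j$ depends only on $\phi_0,\dots,\phi_j$. Thus $\mathcal E=O(\ell^{-n})$. Now use (12) and (a).

(d) Let $w=V_n/\tau$, which lies in $[\frac12,2]$ by (a). Write $\tilde O$ for bounds up to powers of $\log s$. Then $\zeta=\tilde O(s^{-1/2})$. Since $\phi_2$ is even, (8) reads
$$1=w-\frac{|Py|^2-2kw}{4\gamma\ell}-\frac{\nu\lambda|Py|^2+y\cdot By}{4\gamma\ell^2}+\frac{w\,\phi_2(0,\lambda)}{\ell^2}+\tilde O(s^{-3}).$$
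Thus $w=1+\tilde O(1/s)$ and $\ell=s-\log w=s+\tilde O(1/s)$. We may therefore replace $(\ell,\lambda)$ by $(s,\log s)$ and solve for $w$.

The term of order $1/s$ is $(|Py|^2-2k)/(4\gamma s)$. By (14), $B$ enters at order $s^{-2}$ only through $(y\cdot By-2\operatorname{tr}B)/(4\gamma s^2)$. Raise to the power $a$ and use $a/\gamma=1/\beta$. ∎

## 4. Proof of Theorem 1

### 4.1. The equation for the difference

Let $\|\cdot\|_p$ be the $L^p$ norm for the measure $\rho\,dy$, where $\rho=(4\pi)^{-N/2}e^{-|y|^2/4}$. Put $\langle y\rangle^2=1+|y|^2=d^2/\tau$.

The operator $\mathcal L=\Delta-\frac12y\cdot\nabla$ is self-adjoint with spectrum $\{0,-\frac12,-1,\dots\}$. The kernel of $\mathcal L+1$ consists of the functions $H_A$. Let $\Pi$ be the orthogonal projection onto it. Then
$$\beta\,\Pi(H_AH_{A'})=H_{AA'+A'A}.\tag{17}$$
For diagonal $A=A'$, this follows from the Hermite identity $(y^2-2)^2=(y^4-12y^2+12)+8(y^2-2)+8$. The general case follows by rotation and polarization.

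We use Nelson's inequality [N]: $\|e^{\theta\mathcal L}u\|_p\le\|u\|_2$ for $2\le p\le1+e^\theta$. Mehler's formula gives $e^{\theta\mathcal L}\langle y\rangle^2\le C\langle y\rangle^2$. With the Cauchy–Schwarz inequality it also gives
$$|e^{\theta\mathcal L}u(y)|\le C\|u\|_2\qquad(\theta\ge1,\ |y|^2\le e^\theta).\tag{18}$$

Fix an admissible pair and $n\ge 2$. Let $\chi(x)$ be a radial cutoff, equal to $1$ on $|x|\le r$ and supported in $|x|<2r$, with $r$ small. For $s\ge s_0$, with $s_0$ large, put
$$W=(v/\tau)^a,\quad \hat W=(V_n/\tau)^a,\quad q=\chi(W-1),\quad \hat q=\chi(\hat W-1),\quad g=q-\hat q .$$
By Lemmas 5 and 7, $|q|+|\hat q|\le C\langle y\rangle^2$.

A function that is bounded by a fixed polynomial in $y$ and supported in $|y|\ge\log s$ has $L^p$ norm $O(s^{-m})$, for all finite $p$ and $m$. We call such functions *negligible*. Changing $r$ changes $q$ and $\hat q$ by negligible functions.

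Subtracting the equations for $h$ and $\hat h$ gives
$$g_s=(\mathcal L+1)g+Ug+f,\qquad |f|\le C_ns^{-n}\langle y\rangle^2.\tag{19}$$
Here $U=0$ for $|x|\ge2r$, and otherwise
$$U=\gamma\int_0^1\Big[\big(\theta W+(1-\theta)\hat W\big)^{-\beta-1}-1\Big]d\theta .$$
To check the bound on $f$, note that $\kappa\tau^{-\gamma}f$ consists of three terms.

- The perturbation $\chi\tilde F(h)$ is $O(\tau^{-\gamma+a\delta})$.
- The residual of $\hat h$ is $O(\tau^{-\gamma}L^{-n})$. Since $s\le L(1+\log\langle y\rangle^2)$, we have $L^{-n}\le C_ns^{-n}\langle y\rangle^2$.
- The cutoff terms are $O(\tau^{-\gamma})$ by Lemmas 5 and 7(b). They are supported where $\langle y\rangle^2\ge r^2e^s$.

Because $v\ge c\tau$ and $V_n\ge\tau/2$, we have $1+|U|\le C_1$ with $C_1$ **independent of $n$**. Taylor's formula gives
$$U=-\tfrac\beta2(q+\hat q)+O(q^2+\hat q^2)+\text{negligible}.\tag{20}$$

The comparison principle yields, for $s\ge\sigma\ge s_0$,
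$$|g(s)|\le e^{C_1(s-\sigma)}\Big(e^{(s-\sigma)\mathcal L}|g(\sigma)|+C_n\sigma^{-n}\langle y\rangle^2\Big).\tag{21}$$
By Nelson's inequality,
$$\|g(s)\|_8\le C\|g(s-2)\|_2+C_ns^{-n}.\tag{22}$$
Finally, $\|g\|_2$ is bounded. Integrating the stable modes from $s_0$ and the unstable modes from $+\infty$ gives
$$\|(g-\Pi g)(s)\|_2\le Ce^{-s/2}+C\int_{s_0}^\infty e^{-|s-\sigma|/2}\|(Ug+f)(\sigma)\|_2\,d\sigma .\tag{23}$$

### 4.2. The projection $P$

**Lemma 8.** *There is an orthogonal projection $P$ such that $\|q-H_P/s\|_2=O(s^{-7/4})$.*

*Proof.* Use §4.1 with the pair $(0,0)$ and $n=3$, so that $g=q$. By the definition of an ODE point and dominated convergence, $\|q\|_2\to0$. Write $\Pi q=H_{A(s)}$ and $|A|^2=\operatorname{tr}A^2$. Define
$$X(s)=\sup_{\sigma\ge s_0}e^{-|s-\sigma|/8}\big(\|q(\sigma)\|_2+1/\sigma\big).$$
Then $X\to0$ and $X(\sigma)\le e^{|s-\sigma|/8}X(s)$.

By (22), $\|q\|_8\le CX$. By (20), $Uq+f=-\frac\beta2q^2+O(X^3)$ in $L^2$. So (23) gives $\|q-H_A\|_2\le CX^2$. Projecting (19), and using Hölder's inequality and (17), we get
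$$A'=-A^2+O(X^3).$$
In particular $|A'|\le CX^2$.

Let $\varepsilon(s)=\sup_{\sigma\ge s/2}X(\sigma)$, which tends to $0$. For $\sigma\ge s/2$, the bounds on $A'$ and $q-H_A$ give
$$\|q(\sigma)\|_2\le C|A(s)|+C\varepsilon(s)e^{|s-\sigma|/8}X(s).$$
The values $\sigma<s/2$ contribute $O(e^{-s/16})$ to $X(s)$. Hence $X\le C(|A|+1/s)$ for large $s$, and
$$A'=-A^2+O(|A|^3+s^{-3}).\tag{24}$$

Take the trace of (24) and integrate to infinity, using $A\to0$. This gives
$$J(s):=\int_s^\infty(|A|^2+\sigma^{-2})\,d\sigma\le C\big(|A(s)|+1/s\big)\le C\sqrt{-J'(s)} .$$
So $(1/J)'\ge c$, and $J\le C/s$. By (24), $|A(s)|\le CJ(s)\le C/s$.

The matrix $Z=sA$ is therefore bounded. In the variable $\theta=\log s$ it satisfies $\dot Z=Z-Z^2+O(e^{-\theta})$. By Weyl's inequality, each ordered eigenvalue $\mu$ is Lipschitz and satisfies $\dot\mu=\mu-\mu^2+O(e^{-\theta})$ almost everywhere. Any level other than $0$ or $1$ can eventually be crossed in one direction only. So $\mu$ converges, necessarily to $0$ or $1$.

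If $\mu\to0$, then eventually $\frac{d}{d\theta}|\mu|\ge-Ce^{-\theta}$, so $|\mu|\le Ce^{-\theta}$. If $\mu\to1$, then eventually $\frac d{d\theta}|\mu-1|\le-\frac34|\mu-1|+Ce^{-\theta}$, so $|\mu-1|\le Ce^{-3\theta/4}$.

Thus $Z-Z^2$ and $\dot Z$ are $O(e^{-3\theta/4})$. Hence $Z=P+O(s^{-3/4})$ for an orthogonal projection $P$. Since $\|q-H_A\|_2=O(s^{-2})$, the lemma follows. ∎

### 4.3. The matrix $B$ and all higher orders

**Lemma 9.** *With $P$ as in Lemma 8, there is $B=PBP$ such that, for every $n\ge4$, the function $g$ associated with $(P,B)$ and $n$ satisfies $\|g\|_2=O(s^{1-n})$.*

*Proof.* First take any admissible $B$. Suppose that $\|g\|_2=O(s^{-\mu})$, where $\frac32<\mu\le n-\frac32$.

By (22), $\|g\|_8=O(s^{-\mu})$. By Lemma 7(d), both $\hat q$ and $q=\hat q+g$ equal $H_P/s+O(s^{-3/2})$ in $L^8$. So (20) gives $U=-\beta H_P/s+O(s^{-3/2})$ in $L^4$, and
$$Ug+f=-\frac\beta sH_P\,g+O(s^{-\mu-3/2})\quad\text{in }L^2 .$$
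Write $\Pi g=H_{M(s)}$. By (23), $\|g-H_M\|_2=O(s^{-\mu-1})$. Then (17) gives
$$M'=-\frac{PM+MP}s+O(s^{-\mu-3/2}).$$

Put $M_2=PMP$, $M_0=(I-P)M(I-P)$ and $M_1=M-M_0-M_2$. Then $(s^iM_i)'=O(s^{i-\mu-3/2})$, which is integrable. Hence $M_i=D_is^{-i}+O(s^{-\mu-1/2})$ for constant matrices $D_i$. Since $M=O(s^{-\mu})$, we have $D_i=0$ whenever $i<\mu$. We have shown that
$$\|g-H_{D_2}/s^2\|_2=O(s^{-\mu-1/2}),\qquad\text{with }D_2=0\text{ if }\mu>2.\tag{25}$$

Apply this with $B=0$, $n=4$ and $\mu=\frac74$, which Lemmas 7(d) and 8 allow. Define $B$ to be the resulting $D_2$. By Lemma 7(d), for this $B$ and every $n\ge4$ we have $\|g\|_2=O(s^{-9/4})$.

Each further application of (25) gains a factor $s^{-1/2}$. After finitely many steps we may take $\mu=n-\frac32$, which gives the claim. ∎

### 4.4. The estimate in a full neighbourhood

Let $d$ be small and $\tau>0$. Use (21) with $\sigma=L-1$. Then $e^{s-\sigma}=e\langle y\rangle^2$, so (18) applies. With Lemma 9 it gives
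$$|W-\hat W|\le C_n\langle y\rangle^{2C_1+2}L^{1-n}.$$
Since $v=\tau W^{\beta+1}$ and $W^\beta+\hat W^\beta\le C\langle y\rangle^2$, it follows that
$$|v-V_n|\le C_n\,d^2\langle y\rangle^{2C_1+2}L^{1-n}.$$
Fix $m\ge1$, and let $n\ge\max\{4,\,1+m(C_1+2)\}$. Wherever $\tau\ge d^2L^{-m}$, we obtain
$$|v-V_n|\le C\,d^2L^{-m}.\tag{26}$$

If instead $0\le\tau<d^2L^{-m}$, apply (26) at the same $x$ and at the earlier time with $\tau'=2d^2L^{-m}$. This is allowed because $d$ and $L$ change by factors $1+o(1)$. Both $v_t$ and $\partial_tV_n$ are bounded, by Lemmas 5 and 7(b). So (26) holds in this region too.

Thus, for each $m$, (26) holds in a full neighbourhood for all large $n$. Lemma 7(b) then gives (9) for every $n$.

For uniqueness, (9) and Lemma 7(d) imply that on $|y|\le1$,
$$W=1+H_P/s+(H_B+S_P)/s^2+o(s^{-2}).$$
This determines $P$, and then $B$.

### 4.5. Derivatives

Let $P=I$. Then (9) and Lemma 7(a) give (10). In particular $v\asymp V_n$ and $v\ge cd^2/L$. By Lemma 5, $h$ extends smoothly to $t=T$ for small $x\ne0$.

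Fix $(x,t)$, and consider the backward parabolic cylinder of radius $\varepsilon\sqrt{v(x,t)}$, with $\varepsilon$ small and fixed. On it, $v$, $d$ and $L$ are comparable to their values at $(x,t)$. Rescale it to unit size, and let $u$ be the rescaled function $(v-V_{n'})/v(x,t)$.

Given $m$, estimate (26) gives $\|u\|_{C^0}\le CL^{1-m}$ for large $n'$. All derivatives of $u$ are bounded, by Lemmas 5 and 7(b). The interpolation inequality $\|u\|_{C^l}\le C\|u\|_{C^0}^{1/2}\|u\|_{C^{2l}}^{1/2}$ gives
$$|\partial_t^i\nabla^j(v-V_{n'})|\le C\,v^{1-i-j/2}L^{(1-m)/2}.$$
Take $m\ge2n+j+3$, and use Lemma 7(b) to pass from $V_{n'}$ to $V_n$. This proves (11) and Theorem 1. ∎

## 5. Proof of Corollary 2

(a) At $t=T$, write $v=\frac{|x|^2}{4\gamma L}Y$ and $V_n=\frac{|x|^2}{4\gamma L}Y_n$, so that $h=H^*Y^a$. Since $vL\asymp|x|^2$, estimate (11) gives
$$|\nabla^m(Y-Y_n)|\le C|x|^{-m}(\log L/L)^{n+1}.$$
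Put $\varepsilon_1=1/L$, $\varepsilon_2=(\log L)/L$ and $\Lambda=1+\varepsilon_2+\varepsilon_1\log(4\gamma/Y_n)$. In (8) we then have
$$\frac1\ell=\frac{\varepsilon_1}\Lambda,\qquad \frac\lambda\ell=\frac{\varepsilon_2+\varepsilon_1\log\Lambda}\Lambda,\qquad \zeta=\omega\sqrt{\frac{4\gamma}{Y_n\Lambda}} .$$

Since $\deg_\lambda\phi_j\le j$, the equation $\sum_{j\le n}\ell^{-j}\phi_j=0$ is analytic in $(Y_n,\varepsilon_1,\varepsilon_2)$ and polynomial in $\omega$. At $\varepsilon=0$ it reads $1-1/Y_n=0$. So $Y_n^a$ is analytic in $\varepsilon$, with Taylor coefficients that are polynomials in $\omega$. The coefficients of degree at most $n$ do not change when $n$ increases. The part of degree $j$ has the form $L^{-j}c_j(\omega,\log L)$.

With $r=|x|$, we have $r\partial_r\varepsilon_1=2\varepsilon_1^2$ and $r\partial_r\varepsilon_2=2\varepsilon_1(\varepsilon_2-\varepsilon_1)$. Hence the Taylor remainder satisfies the stated derivative bounds.

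For $n=1$ the equation gives
$$\frac1{Y_1\Lambda}=1-\nu\varepsilon_2+\varepsilon_1\Big(\frac N{2\gamma}-\omega\cdot B\omega\Big)+O(|\varepsilon|^2).$$
Therefore
$$Y_1=1+(\nu-1)\varepsilon_2+\varepsilon_1\Big(\omega\cdot B\omega-\frac N{2\gamma}-\log4\gamma\Big)+O(|\varepsilon|^2),$$
which yields $c_1$. The gradient formula follows from $\nabla H^*=2aH^*(1+1/L)\,\omega/r$ and $\nabla(\omega\cdot B\omega)=2(B\omega-(\omega\cdot B\omega)\omega)/r$.

(b) For $|z|\le K$, estimate (11) lets us replace $v/\tau$ by $w=V_1/\tau$, with error $O(s^{-2}\log^2s)$ in every $C^m$ norm in $z$. Equation (8) reads
$$w\Big(1+\frac N{2\gamma\ell}\Big)=1+\frac s{4\gamma\ell}\Big(|z|^2+\frac{\nu\lambda|z|^2+z\cdot Bz}\ell\Big),\qquad \ell=s-\log w .$$
Hence, in $C^m$,
$$w=1+\frac{|z|^2}{4\gamma}\Big(1+\nu\frac{\log s}s\Big)+O(1/s).$$
This is the stated expansion. The function $z\cdot\nabla\hat\Phi$ vanishes only at $z=0$. So the expansion gives the exact order in (5), and the lower bound in (4).

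For the upper bound in (4), write (10) as
$$\frac v\tau=\Big(1+\frac sL\,\frac{|z|^2}{4\gamma}\Big)\Big(1+O\Big(\frac{\log L}L\Big)\Big).$$
If $|z|^{2a}\le s$, then $L=s+O(\log s)$ and the bound follows. If $|z|^{2a}>s$, then $v/\tau\ge c|z|^2$ because $L\le s$. Both $\tau^a/h$ and $1/\hat\Phi$ are then $O(1/s)$. ∎

## 6. Proofs of Theorem 3 and Corollary 4

Put $G=-h_t$ and $\mathcal P=\partial_t-\Delta+F'(h)$, so that $\mathcal PG=0$. Fix $\gamma'\in(\gamma,1)$. By (2), there is $h_*>0$ such that on $(0,h_*]$,
$$F>0,\quad F''>0,\quad F'^2\le\gamma'FF'',\quad (\log F)''\ge ch^{-2},\quad F-hF'\le(\beta+2)F.\tag{27}$$

### Proof of Theorem 3(a)

*Step 1: the lower bound.* We use the Friedman–McLeod method [FM], localized in the manner of [GS].

Since $h$ quenches, $G\not\equiv0$. Since $F'(h)$ is bounded above, $G_t-\Delta G+CG\ge0$. By the strong maximum principle and comparison, after shrinking $R$ we have $G\ge c>0$ on $\{|x|\le R\}\times[T-R^2,T)$.

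Let $\varphi$ be the positive separable solution of the heat equation in this ball with zero boundary values. Put $m=1/(1-\gamma')$. Where $h<h_*$,
$$\mathcal P\big(\varphi^mF(h)\big)=-m(m-1)\varphi^{m-2}F|\nabla\varphi|^2-2m\varphi^{m-1}F'\,\nabla\varphi\cdot\nabla h-\varphi^mF''|\nabla h|^2 .$$
This is nonpositive, because $m^2F'^2\le m(m-1)FF''$.

For small $\varepsilon$, the function $G-\varepsilon\varphi^mF(h)$ is nonnegative on the parabolic boundary and wherever $h\ge h_*$. By the maximum principle it is nonnegative everywhere. So $-v_t\ge c$ in $Q_{R/2}$, and hence $v\ge c\tau$ there.

*Step 2: convergence.* By Lemma 5, after shrinking $R$ again, we have $h<h_*$ and $c\le-v_t\le C$. Thus $u=\log(G/F(h))$ is bounded. A direct computation gives
$$u_t-\Delta u=|\nabla\log G|^2+(\log F)''(h)\,|\nabla h|^2\ge c\,|\nabla\log v|^2 .$$

Multiply by $\chi\Gamma$, where $\Gamma=(4\pi\tau)^{-N/2}e^{-|x|^2/4\tau}$, and integrate. The functions $u$ and $(\partial_t+\Delta)(\chi\Gamma)$ are bounded, so the left side has bounded integral. For $w=v/\tau$ we obtain
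$$\int^\infty\!\!\int\chi\,|\nabla_y\log w|^2\rho\,dy\,ds<\infty .\tag{28}$$

By Lemma 5, $c\le w\le C\langle y\rangle^2$, and the derivatives of $w$ are bounded locally in $y$. By (12),
$$w_s=\mathcal Lw+w-1-\gamma|\nabla w|^2/w+O(h^\delta).$$
Let $s_j\to\infty$. By (28), every subsequential limit of $w(y,s+s_j)$ is independent of $y$. It is therefore a bounded solution of $w'=w-1$ on $\mathbb R$, so it equals $1$. ∎

### Proof of Theorem 3(b)

*Step 1: $h_t\le0$ where $h$ is small.* We adapt the intersection argument of Galaktionov and Posashkov [GP].

After a time shift, $h_0=h(\cdot,0)\in C^1[-1,1]$. Modify $F$ above $\sup h$ so that it vanishes for large arguments. Since $\beta\ge1$, we have $\int_0F=+\infty$. We may therefore decrease $h_*$ so that $h_*<\min h_0$ and
$$\int_{h_*}^\sigma F>0\quad(\sigma>h_*),\qquad 2\int_{h_*}^\sigma F>\|h_0'\|_\infty^2\quad(\sigma\ge\min h_0).$$

Suppose that $h\le h_*$ and $h_t>0$ at some point $(x_1,t_1)$. Let $\eta$ solve $\eta''=F(\eta)$, with the same value and slope at $x_1$ as $h(\cdot,t_1)$. The identity
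$$\eta'^2=\eta'(x_1)^2+2\int_{\eta(x_1)}^\eta F$$
shows that $\eta$ is positive and globally defined. Its critical points lie in $\{\eta\le h_*\}$, so it has no local maximum. Also $|\eta'|>\|h_0'\|_\infty$ wherever $\eta=h_0$. It follows that $\{\eta<h_0\}$ is an interval: otherwise $\eta'$ would be positive at one crossing and negative at a later one.

At $(x_1,t_1)$, the function $u=h-\eta$ satisfies $u=u_x=0$ and $u_{xx}=u_t>0$. So there are a small $\varepsilon>0$ and a time $t_2$ slightly before $t_1$ such that
$$u(x_1,t_2)<0<u(x_1\pm\varepsilon,t_2).$$

By the maximum principle, every component of $\{u>0\}$ or $\{u<0\}$ in $[-1,1]\times[0,t_2]$ meets the parabolic boundary. As $u$ is constant on each lateral side, every component meets $\{t=0\}$. Hence $\{u>0\}$ is connected.

A path in $\{u>0\}$ therefore joins the two points $(x_1\pm\varepsilon,t_2)$, while a path in $\{u<0\}$ joins $(x_1,t_2)$ to $\{t=0\}$. These paths must cross, a contradiction.

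Thus $G\ge0$ on $\{h\le h_*\}$. In fact $G>0$ on $\{h<h_*\}$. Otherwise, the strong maximum principle would make $h$ constant on a vertical segment reaching $t=0$, contrary to $h_*<\min h_0$.

*Step 2: the lower bound.* Let $b(t)=b_0+(\beta+2)\tau$. Choose $b_0>0$ and $t_3<T$ with $b(t_3)F(h_*)<h_*$. By (27), on $\{h<h_*\}$,
$$\mathcal P\big(bF(h)-h\big)=-(\beta+2)F-bF''h_x^2+F-hF'\le0 .$$
For small $\varepsilon$, Step 1 shows that $G-\varepsilon(bF(h)-h)$ is nonnegative on the parabolic boundary of $\{h<h_*,\ t>t_3\}$. It is therefore nonnegative inside. So $-v_t\ge c$ wherever $h$ is small enough, and $v\ge c\tau$ on the whole interval.

Now $|F(h)|\le C\tau^{-\gamma}$ is integrable in time. By Duhamel's formula, $h$ extends continuously to $[-1,1]\times[0,T]$. Hence quenching points are interior, and $h<h_*$ near each of them. Part (a) applies. ∎

### Proof of Theorem 3(c)

Assumption (3) gives both conditions in the definition of an ODE point. For fixed $z$, estimate (9) and Lemma 7(a) give $v/\tau\to1+|Pz|^2/(4\gamma)$. Comparison with (3) gives $P=I$. ∎

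### Proof of Theorem 3(d)

By Lemma 8, $H_P$ is even in $y_i$. So $Pe_i$ is either $e_i$ or $0$. Suppose it is $0$. Then $V_n$ is independent of $x_i$, and (9) gives
$$W(e_i,s)-W(0,s)=O(s^{-m})\quad\text{for every }m.\tag{29}$$

The function $p=\partial_{y_i}W$ is positive for $y_i>0$ and solves
$$p_s=(\mathcal L+\tfrac12+U_1)p,\qquad U_1=-\tau F'(h)-\gamma=\gamma\,\frac\tau v\big(1+O(h^\delta)\big)-\gamma .$$
For $|y|^2\le s$, estimate (9) with $n=m=1$ and Lemma 7(a) give $v/\tau\le1+C\langle y\rangle^2/s$. Hence $U_1\ge-C_2\langle y\rangle^2/s$ there, for some $C_2\ge1$.

Put
$$\theta=\frac{2C_2|y|^2}s,\qquad K=(4N+9)C_2,\qquad \underline p=s^{-K}y_i(1-\theta).$$
We have $(\mathcal L+\frac12)y_i=0$ and $(\mathcal L+\frac12)(y_i|y|^2)=(2N+4-|y|^2)y_i$. So on $\{y_i>0,\ \theta<1\}$,
$$\begin{aligned}\frac{s^K}{y_i}\big(\mathcal L+\tfrac12+U_1-\partial_s\big)\underline p&=\theta-\frac{(4N+8)C_2}s+\Big(U_1+\frac Ks\Big)(1-\theta)-\frac\theta s\\&\ge\theta\Big(\frac12-\frac{K+1}s\Big).\end{aligned}$$
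Thus $\underline p$ is a subsolution for large $s$, and it vanishes on the lateral boundary.

By Hopf's lemma, $p\ge\varepsilon\underline p$ at one large time, for some $\varepsilon>0$. By comparison this persists. Hence $W(e_i,s)-W(0,s)\ge cs^{-K}$, contradicting (29). ∎

### Proof of Corollary 4

Since $h_0$ is a supersolution, comparison gives $h\le h_0$ and then $h_t\le0$. So Theorem 3(a) applies.

In the symmetric case, $h\le h_0\le1$, and $h$ is even in each variable by uniqueness. For $\mu>0$, compare $h$ on $\Omega\cap\{x_i>\mu\}$ with its reflection in the plane $x_i=\mu$. This gives $\partial_ih\ge0$ for $x_i>0$. So the minimum of $h$ is at the origin, which is a quenching point.

Since $h(0,t)<1$ near $T$, the derivative $\partial_ih$ is not identically zero. By the strong maximum principle, it is positive for $x_i>0$ and $t$ near $T$. Theorem 3(d) gives $P=I$. Finally, (10) and the monotonicity of $h$ along rays show that $h$ is bounded below outside every neighbourhood of the origin. ∎
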